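# A short proof that $\mathsf{RS}^1_2$ represents exactly the polynomial-time random functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antonelli, Dal Lago, Davoli, Oitavem and Pistone proved that the random functions $\Sigma^b_1$-representable in $\mathsf{RS}^1_2$ are exactly those computed by polynomial-time probabilistic Turing machines. We give a short proof from the axioms. To turn a proof into an algorithm, we apply Herbrand's theorem once and correct a finite table until it is consistent. To turn an algorithm into a formula, we generate its computation one bit at a time, so that the theory need not prove anything about machines or coding. We do not assume the theorems of Buss, Cobham or Parikh.

## 1. The theorem

Let $\mathbb S=\{0,1\}^*$ and $\mathbb O=\{0,1\}^{\mathbb S}$, and let $\mu$ be the uniform product measure on $\mathbb O$. The letters $b,b'$ range over the two bits.

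The language $L$ has constants $\epsilon,0,1$, concatenation, an operation $\times$, and predicates $=$, $\subseteq$ and $\mathrm{Flip}$. Each $\eta\in\mathbb O$ gives a *standard structure* $\mathbb S_\eta$ on $\mathbb S$. In it, $x\times y$ is $x$ repeated $|y|$ times, $\subseteq$ is the prefix relation, and $\mathrm{Flip}(x)$ means $\eta(x)=1$. Abbreviate

$$1^x:=1\times x,\qquad x\preceq y:\iff 1^x\subseteq 1^y,\qquad x\subseteq^*y:\iff\exists w\,(w\subseteq y\wedge wx\subseteq y).$$

Thus $\preceq$ compares lengths and $\subseteq^*$ is the subword relation.

A formula is $\Sigma^b_0$ if it is built from atoms by connectives and the quantifiers $\exists x\subseteq^*t$ and $\forall x\subseteq^*t$. A $\Sigma^b_1$ formula is a $\Sigma^b_0$ formula preceded by zero or more quantifiers $\exists x\preceq t$.

The theory $T=\mathsf{RS}^1_2$ has the following basic axioms. (A4 is misprinted in [1]; we follow [2].)

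$$\begin{array}{lll}
\text{A1. } x\epsilon=x & \text{A2. } x(yb)=(xy)b & \text{A3. } x\times\epsilon=\epsilon\\
\text{A4. } x\times yb=(x\times y)x & \text{A5. } x\subseteq\epsilon\leftrightarrow x=\epsilon & \text{A6. } x\subseteq yb\leftrightarrow x\subseteq y\vee x=yb\\
\text{A7. } xb=yb\to x=y & \text{A8. } x0\ne y1 & \text{A9. } xb\neq\epsilon
\end{array}$$

It also has induction for every $\Sigma^b_1$ formula $B$, with parameters:

$$B(\epsilon)\wedge\forall u\,\big(B(u)\to B(u0)\wedge B(u1)\big)\ \to\ \forall u\,B(u).$$

Suppose that $F$ is $\Sigma^b_1$ and $T\vdash\forall\vec x\,\exists!y\,F(\vec x,y)$. Every $\mathbb S_\eta$ is a model of $T$, so $F$ defines a function $g:\mathbb S^k\times\mathbb O\to\mathbb S$ by

$$g(\vec x,\eta)=y\iff\mathbb S_\eta\models F(\vec x,y).$$

The *law* of $g$ is the map $f$ from $\mathbb S^k$ to distributions on $\mathbb S$ given by $f(\vec x)(y)=\mu\{\eta:g(\vec x,\eta)=y\}$. Functions $g$ and $f$ that arise in this way are called *representable*. These are the two notions of $\Sigma^b_1$-representability in [1].

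Let $\mathbf{RFP}$ consist of the maps that send an input to the output distribution of a probabilistic Turing machine running in polynomial time on every branch. Let $\mathbf{FP}^\bullet$ consist of the functions $g(\vec x,\eta)$ computed by a deterministic machine with oracle $\eta$, within a polynomial time bound independent of $\eta$.

**Theorem 1** (the main theorem of [1]). *A map from $\mathbb S^k$ to distributions on $\mathbb S$ is representable if and only if it belongs to $\mathbf{RFP}$.*

We derive it from its pointwise form.

**Theorem 2.** *A function $\mathbb S^k\times\mathbb O\to\mathbb S$ is representable if and only if it belongs to $\mathbf{FP}^\bullet$.*

In [1], the pointwise form is stated with a function algebra $\mathcal{POR}$ in place of $\mathbf{FP}^\bullet$. Our proof does not need that algebra, but the appendix recovers this version too.

## 2. Previous proofs and what is new

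The proof in [1] represents $\mathcal{POR}$ in $T$ using sequence coding and Parikh's theorem. Its converse adapts Cook and Urquhart [9], using a typed $\lambda$-calculus, intuitionistic theories, realizability and a forcing translation. A chain of intermediate languages and machines then links $\mathcal{POR}$ to $\mathbf{RFP}$. The later version [2] follows the same plan.

A shorter proof can be assembled from the literature. One relativizes Buss's characterization of polynomial time [6], in Ferreira's version for words [10], and samples the oracle lazily. Since Buss's theorem contains the difficulty, the fair benchmark is this route with its proof included.

The witnessing half of Buss's theorem has proofs by free-cut elimination ([6], and recently [14] for words), by functional interpretation [9], by propositional translation [7], and by model theory. The shortest I know is the model-theoretic proof of Zambella [16] and Avigad [4], recently generalized in [12].

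The new contribution is a simpler proof of each half.

| Step | Benchmark route | This paper |
|---|---|---|
| Proof to algorithm | Build a suitably saturated model by a chain of extensions, verify induction in it, deduce conservativity, and apply Herbrand's theorem | Apply Herbrand's theorem directly and run one loop |
| Algorithm to formula | Develop sequence or block coding inside the theory, then formalize recursion or machine steps | Six short inductions inside the theory, the same for every machine |
| Oracles and coins | Lazy sampling | The same |

The ingredients have precedents.

- Correcting provisional values of Skolem functions is the idea of the Hilbert–Ackermann substitution method [3, 5].
- Length maximization is due to Buss [6]. Other Herbrand analyses of weak arithmetic appear in [11, 15].
- Bit recursion is used in two-sorted bounded arithmetic [8].
- Long runs of ones serve as separators in Quine [13].
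- Lazy sampling is folklore.

I am not aware of an earlier proof that combines them as below. The only outside facts used are first-order compactness and routine machine programming.

## 3. From proofs to algorithms

**Proposition 3.** *If $F$ is $\Sigma^b_1$ and $T\vdash\forall\vec x\,\exists y\,F(\vec x,y)$, then some $g\in\mathbf{FP}^\bullet$ satisfies $\mathbb S_\eta\models F(\vec x,g(\vec x,\eta))$ for all $\vec x$ and $\eta$.*

We use the following form of Herbrand's theorem, for logic with equality. "Open" means quantifier-free.

> Let $V$ be a set of universal sentences and let $\theta$ be open. If $V\vdash\forall\vec x\,\exists\vec y\,\theta(\vec x,\vec y)$, then finitely many term instances of $V$ logically imply a finite disjunction $\bigvee_j\theta(\vec x,\vec r_j)$. All terms involved have their variables among $\vec x$.

Indeed, otherwise compactness gives a structure and a value of $\vec x$ that satisfy all such instances and falsify every $\theta(\vec x,\vec r)$. The substructure generated by $\vec x$ is then a model of $V$ with no witness for $\vec x$.

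*Proof of Proposition 3.*

**Step 1: pass to universal axioms.** Add to $L$ a symbol for each function in $\mathbf{FP}^\bullet$, interpreted in $\mathbb S_\eta$ using the oracle $\eta$. Let $U$ be the set of universal sentences true in every $\mathbb S_\eta$. It contains A1–A9.

Every $\Sigma^b_0$ formula is equivalent in $U$ to an open formula. By induction on formulas, it suffices to treat $\exists v\subseteq^*t\ \theta$ with $\theta$ open. This formula is $\exists v,w\ \chi(v,w,\vec z)$, where $\chi$ is $w\subseteq t\wedge wv\subseteq t\wedge\theta$. Searching the quadratically many candidate pairs gives $h,h'\in\mathbf{FP}^\bullet$ such that $U$ contains

$$\chi(v,w,\vec z)\to\chi(h(\vec z),h'(\vec z),\vec z).$$

The right-hand side is the required open formula.

Hence each $\Sigma^b_1$ formula $B(u,\vec z)$ is equivalent in $U$ to some $\exists\vec w\,\theta_B(u,\vec w,\vec z)$, where $\theta_B$ is open and includes the bounds on $\vec w$ as conjuncts. Write $\vec p=(a,\vec z)$ and $\vec v=(u,\vec w)$, so that $v_0=u$. Put

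$$R_B(\vec p;\vec v):\iff u\subseteq a\wedge\theta_B(u,\vec w,\vec z).$$

In standard structures, $R_B(\vec p;\vec v)$ bounds the lengths of $\vec v$ by a fixed polynomial in the lengths of $\vec p$.

Introduce new function symbols $\vec m_B=(m_{B,0},m_{B,1},\dots)$, one for each coordinate of $\vec v$. Add an axiom saying that they choose a solution with longest first coordinate:

$$R_B(\vec p;\vec v)\ \to\ R_B(\vec p;\vec m_B(\vec p))\ \wedge\ v_0\preceq m_{B,0}(\vec p).\tag{Max}$$

Together with $U$, this implies induction for $B$. To see this, assume the premises of induction and fix $a$. Since $B(\epsilon)$ and $\epsilon\subseteq a$, the element $u=m_{B,0}(a,\vec z)$ satisfies $u\subseteq a$ and $B(u)$. If $u\ne a$, then $U$ gives $ub\subseteq a$ for some bit $b$. We have $B(ub)$, so (Max) gives $ub\preceq u$, contradicting $U$. Thus $u=a$, and $B(a)$ holds.

So the universal theory $U+(\mathrm{Max})$ proves every axiom of $T$.

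**Step 2: apply Herbrand's theorem.** In $U$, write $F$ as $\exists\vec w\,\theta(\vec x,y,\vec w)$ with $\theta$ open. We obtain a finite set $I$ of instances of (Max) and finitely many tuples of terms $\vec r_j$ such that

$$\bigwedge I\ \to\ \bigvee_j\theta(\vec x,\vec r_j)\tag{1}$$

holds in every $\mathbb S_\eta$, for every $\vec x$, and *under every interpretation of the $m$-symbols*. The instances of $U$ have been dropped because they are always true there.

Given $\vec x$ and $\eta$, it is therefore enough to find an interpretation that makes $I$ true.

**Step 3: correct a table.** A *table* assigns to finitely many *keys* $(B,\vec p)$ an *entry* $\vec v$ satisfying $R_B(\vec p;\vec v)$ in $\mathbb S_\eta$. It interprets $\vec m_B(\vec p)$ as that entry, or as a tuple of empty words if there is none. The *rank* of a key is $1+|v_0|$ if it has entry $\vec v$, and $0$ if it has no entry.

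The algorithm is as follows.

> Start with the empty table. While some member of $I$ is false, take the first one and let $R_B(\vec s;\vec t)$ be its premise. Evaluate $\vec s$ and $\vec t$, obtaining $\vec p$ and $\vec v$, and store $\vec v$ at the key $(B,\vec p)$.
>
> When all of $I$ is true, find $j$ with $\theta(\vec x,\vec r_j)$ true, and output the value of the first term of $\vec r_j$.

A false instance has a true premise, so the new entry is legal. If the key already had an entry, the first conjunct in the conclusion of (Max) was true. The second was therefore false, so the new entry has a longer first coordinate. In either case, *the update raises the rank of its key*.

By (1), the output is correct if the loop stops.

**Step 4: count the updates.** Let $n$ be the total input length. Every function symbol, including the $m$-symbols, has polynomial growth independently of the table and the oracle. By induction on terms, one polynomial $P(n)$ bounds the lengths of the values of all subterms in (1), for all tables and oracles.

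List the subterms of $I$ that begin with an $m$-symbol as $\tau_1,\dots,\tau_\ell$, in order of nondecreasing syntactic size. The number $\ell$ does not depend on the input. Each $\tau_i$ looks up one key, which is determined by $\vec x$, $\eta$ and the values of $\tau_1,\dots,\tau_{i-1}$. Let $\rho_i$ be the rank of that key, so that

$$(\rho_1,\dots,\rho_\ell)\in\{0,\dots,P(n)+1\}^\ell.$$

Consider an update. Let $\tau_i$ be the first term that looks up the key about to be updated. There is such a term, because $m_{B,0}(\vec s)$ is on the list. Inductively, $\tau_1,\dots,\tau_{i-1}$ keep their keys, values and ranks. Hence $\tau_i$ keeps its key, and $\rho_i$ increases.

The vector of ranks thus increases lexicographically, and there are fewer than $(P(n)+2)^\ell$ updates. The table stays polynomial in size, and each round takes polynomial time. ∎

## 4. From algorithms to formulas

### 4.1 The reasoning inside $T$

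Let $\varphi(u,\vec x)$ be any $\Sigma^b_0$ formula. We suppress the parameters $\vec x$. Put $\varphi_1:=\varphi$ and $\varphi_0:=\neg\varphi$, and define the $\Sigma^b_0$ formula

$$G_\varphi(w):\iff(\forall u\subseteq^*w)\ \bigwedge_{b}\big(ub\subseteq w\to\varphi_b(u)\big).$$

It says that each bit of $w$ is the truth value of $\varphi$ on the preceding part of $w$.

**Lemma 4.** $T\vdash\forall\vec x\,\forall a\,\exists!w\,\big(1^w=1^a\wedge G_\varphi(w)\big)$.

*Proof.* Write $G$ for $G_\varphi$ and reason in $T$. Four facts follow by induction on $x$.

- **(a)** $\epsilon x=x$. Use A1 and A2.
- **(b)** $\epsilon\subseteq x$ and $x\subseteq x$. Use A5 and A6. With (a), this shows that $u\subseteq x$ implies $u\subseteq^*x$.
- **(c)** $ub\subseteq x\to u\subseteq x$. The base case holds by A5 and A9. If $ub\subseteq xb'$, then A6–A8 give $ub\subseteq x$ or $u=x$. Either way $u\subseteq x$, and so $u\subseteq xb'$.
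- **(d)** $x=\epsilon\vee(\exists u\subseteq^*x)(x=u0\vee x=u1)$. In the step to $xb$, take $u=x$, using (b) and A6.

By (b) and (c), the bound on $u$ in $G$ is redundant. So A5–A9 give

$$G(\epsilon),\qquad G(wb)\leftrightarrow G(w)\wedge\varphi_b(w).\tag{2}$$

Also, $1^\epsilon=\epsilon$ and $1^{wb}=1^w1$ by A3 and A4. With (d) and A9, this shows that $1^v=\epsilon$ if and only if $v=\epsilon$.

*Existence.* Use induction on $a$ in $(\exists w\preceq a)(1^w=1^a\wedge G(w))$. Start with $w=\epsilon$. At each step, append the bit $b$ for which $\varphi_b(w)$ holds, and apply (2). The bound follows from $1^w=1^a$ by (b).

*Uniqueness.* Fix $z$, and use induction on $w$ in the $\Sigma^b_0$ formula

$$(\forall v\subseteq^*z)\ \big(v\subseteq z\wedge G(v)\wedge G(w)\wedge1^v=1^w\ \to\ v=w\big).$$

The base case holds because $1^v=\epsilon$ implies $v=\epsilon$.

Suppose the premises hold for $v$ and $wb$. Then $v\neq\epsilon$, so $v=ub'$ for some $u$ and $b'$, by (d). We have $u\subseteq z$ by (c), and $1^u=1^w$ by A7. By (2), we have $G(u)$, $G(w)$, $\varphi_{b'}(u)$ and $\varphi_b(w)$. The induction hypothesis gives $u=w$. Hence $b'=b$ and $v=wb$.

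Taking $v=z$ proves uniqueness. ∎

### 4.2 Choosing $\varphi$

Lemma 4 holds whatever $\varphi$ means. We may therefore design $\varphi$ by reasoning only about actual finite words.

**Lemma 5.** *For each $g\in\mathbf{FP}^\bullet$ there are $\Sigma^b_0$ formulas $\varphi(u,\vec x)$ and $\mathrm{Out}(w,y,\vec x)$, and an $L$-term $t(\vec x)$, with the following property in every $\mathbb S_\eta$. If $|w|=|t(\vec x)|$ and $G_\varphi(w)$, then $g(\vec x,\eta)$ is the unique subword $y$ of $w$ that satisfies $\mathrm{Out}(w,y,\vec x)$.*

*Proof.* **The machine.** Compute $g$ on a finite-state machine with binary stacks $c_1,\dots,c_d$. An instruction does one of three things:

- it appends a bit to a stack;
- it pops a stack and branches on $0$, $1$ or empty;
- it branches on $\eta(c_i)$.

The inputs start in the first $k$ stacks, the other stacks start empty, and the output is left in $c_1$.

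Polynomially many steps suffice. Two stacks simulate a Turing tape, with symbols written as bit blocks of fixed length. Simple loops convert inputs, queries and outputs between plain and block form.

Name the states $\epsilon,1,11,\dots$, with $\epsilon$ the halting state. A configuration is a tuple $\vec c=(c_0,\dots,c_d)$, where $c_0$ is the state. A halting configuration is its own successor. The successor relation is expressed by an open $L$-formula $\mathrm{Step}(\vec c,\vec e)$, since it is a Boolean combination of atoms

$$c_0=q,\quad e_0=q,\quad e_i=c_i,\quad e_i=c_ib,\quad c_i=e_ib,\quad c_i=\epsilon,\quad\mathrm{Flip}(c_i),$$

where $q$ ranges over the states. Let $C_0,C_1,\dots$ be the run on $\vec x$ and $\eta$. The components of $C_0$ are terms in $\vec x$.

**The history.** Put $X=11x_1\cdots x_k$ and $M=1\times X\times\dots\times X$. With a sufficiently large fixed number of factors, $M$ is a word of $N$ ones, where $N$ bounds the running time and the length of every component of every $C_j$. Call a word *short* if its length is at most $N$.

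Define two markers and the block of a configuration by the terms

$$\alpha=0M110,\qquad\beta=0M10,\qquad[\vec c\,]=\alpha\,c_0\beta\,c_1\beta\cdots c_d\beta.$$

Let $H$ be the infinite word $[C_0][C_1][C_2]\cdots$.

The maximal runs of more than $N$ ones in $H$ are exactly the interiors of the displayed markers. So $\alpha$ and $\beta$ occur in $H$ only at their displayed places. Since a short word cannot contain a marker, we obtain:

> $(*)$ Suppose $H$ begins with $v\,\alpha\,c_0\beta\cdots c_i\beta$, where $i\le d$ and $c_0,\dots,c_i$ are short. Then $v=[C_0]\cdots[C_{j-1}]$ for some $j\ge0$, and $c_0,\dots,c_i$ are the first $i+1$ components of $C_j$.

**The next bit.** Let $\varphi(u)$ be

$$u1\subseteq[C_0]\ \vee\ \exists v,\vec c,\vec e\ \Big(\bigwedge_i c_i\preceq M\ \wedge\ \mathrm{Step}(\vec c,\vec e)\ \wedge\ v[\vec c\,]\subseteq u\ \wedge\ u1\subseteq v[\vec c\,][\vec e\,]\Big).$$

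Here $v$ and the $c_i$ range over subwords of $u$, and each $e_i$ ranges over subwords of $c_i0c_i1M$. So $\varphi$ is $\Sigma^b_0$. The range of $e_i$ includes every possible next value of component $i$.

We claim that, for each prefix $u$ of $H$, the formula $\varphi(u)$ holds exactly when $u1$ is a prefix of $H$.

Suppose $\varphi(u)$ holds. The case of the first disjunct is immediate. In the second, $(*)$ gives $v=[C_0]\cdots[C_{j-1}]$ and $\vec c=C_j$ for some $j$. Then $\vec e=C_{j+1}$, so $v[\vec c\,][\vec e\,]$ is a prefix of $H$, and so is $u1$.

Conversely, suppose $u1$ is a prefix of $H$ whose last bit lies in the block $[C_j]$. If $j=0$, the first disjunct holds. Otherwise take $\vec c=C_{j-1}$ and $\vec e=C_j$, and let $v$ consist of the blocks before $[C_{j-1}]$. This proves the claim.

By induction on length, the words satisfying $G_\varphi$ are exactly the prefixes of $H$.

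**The output.** Put $t=[M,\dots,M]\times(M1)$. The prefix $w$ of $H$ of length $|t|$ contains the first $N+1$ blocks, and hence a halting configuration. Define

$$\mathrm{Out}(w,y):\iff y\preceq M\ \wedge\ (\exists v\subseteq^*w)\ v\,\alpha\beta\,y\,\beta\subseteq w.$$

By $(*)$, this holds exactly when $y$ is the first stack of a configuration $C_j$ with state $\epsilon$, that is, when $y=g(\vec x,\eta)$. ∎

### 4.3 Proof of Theorem 2

If $F$ represents $g$, then Proposition 3 supplies a witnessing function in $\mathbf{FP}^\bullet$. By uniqueness of $y$, that function is $g$.

Conversely, let $g\in\mathbf{FP}^\bullet$, and take $\varphi$, $\mathrm{Out}$ and $t$ from Lemma 5. We add a default output, so that $T$ need not prove anything about $\mathrm{Out}$. Define the $\Sigma^b_0$ formulas

$$\begin{aligned}
\mathrm{Only}(w,y)&:\iff(\exists z\subseteq^*w)\,\mathrm{Out}(w,z)\ \wedge\ (\forall z\subseteq^*w)\big(\mathrm{Out}(w,z)\to z=y\big),\\
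\psi(w,y)&:\iff\mathrm{Only}(w,y)\ \vee\ \big(y=\epsilon\wedge\neg(\exists y'\subseteq^*w)\,\mathrm{Only}(w,y')\big).
\end{aligned}$$

By logic alone, at most one $y$ satisfies $\mathrm{Only}(w,y)$, and any such $y$ satisfies $y\subseteq^*w$. So $\forall w\,\exists!y\,\psi(w,y)$ is logically valid. Now put

$$F(\vec x,y):\iff(\exists w\preceq t)\,\big(1^w=1^t\wedge G_\varphi(w)\wedge\psi(w,y)\big).$$

This is a $\Sigma^b_1$ formula of $L$. Its bound on $w$ is redundant by fact (b), so Lemma 4 gives $T\vdash\forall\vec x\,\exists!y\,F(\vec x,y)$. By Lemma 5, $F$ represents $g$. ∎

## 5. Proof of Theorem 1

By Theorem 2, it remains to show that $\mathbf{RFP}$ consists exactly of the laws of functions in $\mathbf{FP}^\bullet$.

Given a probabilistic machine, replace its $i$-th coin toss by an oracle query at the word of $i$ ones. These oracle bits are independent and fair. The resulting function in $\mathbf{FP}^\bullet$ therefore has the required law.

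Given a polynomial-time oracle machine, simulate it while keeping a list of queries and answers. Answer a repeated query from the list, and answer a new query by a coin toss. This takes polynomial time.

Fix the input, and consider a complete run of the simulation with $r$ distinct queries. It has probability $2^{-r}$. The oracles that produce the same run are those with the recorded values at these $r$ words, and they form a set of measure $2^{-r}$. Summing over the finitely many runs with output $y$ shows that the two distributions agree. ∎

## Appendix. The function algebra $\mathcal{POR}$

The class $\mathcal{POR}$ of [1] is generated from the constant $\epsilon$, the projections, the successors $x\mapsto xb$, the query $x\mapsto\eta(x)$, and a conditional that tests whether a word is empty, ends in $0$, or ends in $1$. It is closed under composition and under the recursion

$$h(\vec x,\epsilon)=h_\epsilon(\vec x),\qquad h(\vec x,yb)=h_b(\vec x,y,h(\vec x,y))\text{ truncated to length }|s(\vec x,y)|,$$

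where $s$ is an $L$-term and the oracle argument is suppressed.

**Corollary 6.** *$\mathcal{POR}=\mathbf{FP}^\bullet$. Hence the representable oracle functions are exactly those in $\mathcal{POR}$.*

*Proof.* The initial functions lie in $\mathbf{FP}^\bullet$, and both operations preserve that class.

For the converse, terms dominate all polynomials. So $\mathcal{POR}$ admits any recursion of the above form, without truncation, whose values have polynomial length. This gives in turn concatenation, $\times$, reversal $y^{\mathrm{rev}}$, deletion of the last bit, and the function $x\ominus p$ that deletes the last bit of $x$ a total of $|p|$ times. Deletion leaves $\epsilon$ unchanged.

Call a predicate *good* if its characteristic function is in $\mathcal{POR}$. The conditional gives Boolean operations and definition by cases. For good $\chi$, the recursion

$$h(\epsilon)=\epsilon,\qquad h(yb)=\begin{cases}yb&\text{if }\chi(yb),\\ h(y)&\text{otherwise}\end{cases}$$

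finds a prefix satisfying $\chi$ whenever there is one. The subwords of $y$ are the words $q^{\mathrm{rev}}$ with $q\subseteq p^{\mathrm{rev}}$ and $p\subseteq y$, so two nested searches do the same for subwords. Good predicates are therefore closed under prefix and subword quantification.

Equality is good: $x=y$ holds exactly when, for every $p\subseteq xy$, the words $x\ominus p$ and $y\ominus p$ are both empty or end in the same bit. Then $\subseteq$ is good by prefix quantification, and $\mathrm{Flip}$ is good by the query function. So every $\Sigma^b_0$ predicate is good.

Now let $g\in\mathbf{FP}^\bullet$ and apply Lemma 5. A recursion along $t(\vec x)$ builds $w$ by appending the truth value of $\varphi$ at each step. A subword search for $\mathrm{Out}$ then returns $g(\vec x,\eta)$. ∎

## References

1. M. Antonelli, U. Dal Lago, D. Davoli, I. Oitavem, P. Pistone. *An arithmetic theory for the poly-time random functions.* arXiv:2301.12028, 2023.
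2. M. Antonelli, U. Dal Lago, D. Davoli, I. Oitavem, P. Pistone. *Enumerating error bounded polytime algorithms through arithmetical theories.* CSL 2024; extended version arXiv:2311.15003.
3. W. Ackermann. Zur Widerspruchsfreiheit der Zahlentheorie. *Math. Ann.* 117 (1940).
4. J. Avigad. Saturated models of universal theories. *Ann. Pure Appl. Logic* 118 (2002).
5. J. Avigad. Update procedures and the 1-consistency of arithmetic. *Math. Logic Quart.* 48 (2002).
6. S. Buss. *Bounded Arithmetic.* Bibliopolis, 1986.
7. S. Buss. Bounded arithmetic and constant depth Frege proofs. In *Complexity of Computations and Proofs*, Quaderni di Matematica, 2004.
8. S. Cook, P. Nguyen. *Logical Foundations of Proof Complexity.* Cambridge University Press, 2010.
9. S. Cook, A. Urquhart. Functional interpretations of feasibly constructive arithmetic. *Ann. Pure Appl. Logic* 63 (1993).
10. F. Ferreira. Polynomial time computable arithmetic. In *Logic and Computation*, Contemp. Math. 106, 1990.
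11. F. Ferreira. What are the $\forall\Sigma^b_1$-consequences of $T^1_2$ and $T^2_2$? *Ann. Pure Appl. Logic* 75 (1995).
12. O. Ježil, D. Tsintsilidas. *Parallelism and adaptivity in student-teacher witnessing.* arXiv:2602.19934, 2026.
13. W. V. Quine. Concatenation as a basis for arithmetic. *J. Symbolic Logic* 11 (1946).
14. S. Saitou. *Computational complexity and bounded arithmetic over first-order structures.* arXiv:2611.39493, 2026.
15. W. Sieg. Herbrand analyses. *Arch. Math. Logic* 30 (1991).
16. D. Zambella. Notes on polynomially bounded arithmetic. *J. Symbolic Logic* 61 (1996).
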